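\documentclass[aps,prd,floats]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\title{Accelerated scaling from a local coupling of dark energy to dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dark matter that decays into exponential quintessence at a constant rate is known to give no accelerated scaling solution. We show that this is a boundary case. A smooth local coupling that keeps the dark matter density and the kinetic energy of the field positive reduces at low density to $Q=\Gamma\rho_c-\Upsilon\dot\varphi^2$, with constants $\Gamma,\Upsilon\geq0$. For all non-degenerate couplings of this kind we determine the future limit of every expanding flat background, with baryons and radiation included. A solution tends to accelerated scaling if and only if $\Upsilon>0$, the slope of the potential obeys $\lambda^2<2(1+\Upsilon/\Gamma)$, and the field initially moves downhill. Fields that move uphill lead to de Sitter space, however steep the potential. For the linear coupling we prove that there are solutions which start at the big bang, pass through standard radiation and matter eras and approach the scaling attractor, with positive densities throughout.
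\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe is accelerating, and the dark energy held responsible has a density comparable to that of dark matter. If dark energy is a cosmological constant, this is a brief accident of our epoch. Energy exchange in the dark sector can make it permanent, provided that the dynamics has an accelerated scaling attractor,
\be\label{scal}
0<\Omega_{c*}\,,\ \Omega_{\varphi*}<1\,,\qquad w_{\text{tot}*}<-\frac13\,.
\ee
Here $c$ labels dark matter, $\varphi$ is a quintessence field, and a star denotes the late-time limit. One would like the exchange to be governed by local quantities, to keep the densities positive, and to leave the radiation and matter eras intact.

B\"ohmer, Caldera-Cabral, Lazkoz and Maartens~\cite{BCLM} studied the simplest local law, the decay of dark matter at a constant rate, for the potential
\be\label{pot}
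V(\varphi)=V_0e^{-\lambda\varphi}\,,\qquad V_0>0\,,
\ee
in units with $8\pi G=1$. By linearization and numerical integration they found an accelerated attractor for $\lambda^2<2$. It has $\Omega_{c*}=0$, and so fails to satisfy Eq.~(\ref{scal}). We place their model in a class of local couplings that is singled out by positivity, and solve the late-time dynamics of the whole class globally. Scaling turns out to be the typical outcome, and it can be accelerated for arbitrarily large $\lambda$.

We take $\lambda>0$, since negative slopes follow from $\varphi\to-\varphi$. Let $K=\dot\varphi^2/2$ and $\rho_\varphi=K+V$. In a flat background with uncoupled baryons and radiation, $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$, the balance and Einstein equations are
\bea
\dot\rho_c&=&-3H\rho_c-Q\,,\label{cc}\\
\dot K&=&-6HK-\dot V+Q\,,\label{kk}\\
\dot H&=&-\frac12\Big(\rho_c+\rho_b+\frac43\rho_r+2K\Big)\,,\label{ray}\\
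3H^2&=&\rho_c+\rho_b+\rho_r+K+V\,.\label{fried}
\eea
Positive $Q$ transfers energy from dark matter to the field. In a solution, $\varphi$ and the densities are required to be continuously differentiable. Where $\dot\varphi\neq0$, Eq.~(\ref{kk}) is equivalent to
\be\label{kg}
\ddot\varphi+3H\dot\varphi-\lambda V=\frac{Q}{\dot\varphi}\,.
\ee
Initial data are given at a time $t_i$, with $H>0$, $\rho_c>0$ and $\dot\varphi\neq0$. We treat two cases together: ``with baryons'' means $\rho_b>0$ and $\rho_r\geq0$, and ``without baryons'' means $\rho_b=\rho_r=0$, as in Ref.~\cite{BCLM}.

We use the variables of Ref.~\cite{CLW},
\be
x=\frac{\dot\varphi}{\sqrt6H}\,,\qquad y^2=\frac{V}{3H^2}\,,\qquad \Omega=\frac{\rho}{3H^2}\,,
\ee
with a prime for $d/dN$, where $N=\ln a$. The expansion is described by
\be\label{n}
n:=-\frac{2\dot H}{H^2}=3(1+w_{\text{tot}})=6x^2+3\Omega_c+3\Omega_b+4\Omega_r\,,\qquad 0\leq n\leq6\,.
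\ee
Since $H$ decreases, every density is bounded by $3H_i^2$ to the future. The letter $C$ and the $O$-symbols stand for bounds that may depend on the solution. We often use Barbalat's lemma~\cite{Khalil}: if $f$ has a bounded derivative and $\int^\infty f$ converges, then $f\to0$.

\section{Forms of the dark sector coupling}
\label{models}

The three couplings compared in Ref.~\cite{BCLM} are
\be
\mbox{(I)}~~Q=\sqrt{2/3}\,\beta\rho_c\dot\varphi\,,\qquad
\mbox{(II)}~~Q=\alpha H\rho_c\,,\qquad
\mbox{(III)}~~Q=\Gamma\rho_c\,.
\ee
Model (I)~\cite{WA} has an accelerated scaling attractor, but this cannot be joined to a standard matter era~\cite{AQTW}. One can evade the problem by making $\beta$ switch between two values as the field rolls~\cite{ATV}. Model (II) and its relatives also scale~\cite{BCZ}, at the price of a rate that is tied to the expansion by hand. The relative closest to our model is the combination of $H\rho_c$ and $H\dot\varphi^2$ studied by P\'erez, Nucamendi and De Arcia~\cite{PNA}, who observed that the line $x=0$ disconnects its phase space.

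Local rates have been less successful. Like model (III), couplings quadratic in the densities give no accelerated scaling~\cite{quad}. The friction term $Q\propto-\dot\varphi^2$ of warm inflation~\cite{Berera} gives scaling when its coefficient becomes proportional to $H$~\cite{MNP}, but the dark energy model built on it in Ref.~\cite{Sa} scales only temporarily. Recent constructions obtain accelerated scaling with a phantom field~\cite{phantom} or with particle creation~\cite{creation}.

The closest positive result is that of Caldera-Cabral, Maartens and Ure\~na-L\'opez~\cite{CMU}, for a dark energy fluid with constant $w$. They found that two opposing constant rates can fix the late-time ratio of the dark densities, and we use this idea below. They also found that the signs needed for the attractor make the dark energy density negative at early times, so that their model cannot describe the whole history.

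\subsection*{Local couplings that preserve positivity}

Let $Q$ be a function of $\rho_c$ and of the density and pressure of the field. Equivalently, $Q=Q(\rho_c,K,V)$. We assume that it is twice continuously differentiable on the closed octant $[0,\infty)^3$. Smoothness at the origin excludes rates such as $\sqrt{\rho_c+\rho_\varphi}$, which reintroduce $H$ through the Friedmann equation.

Equations~(\ref{cc}) and (\ref{kk}) give $\dot\rho_c=-Q$ at $\rho_c=0$, and $\dot K=Q$ at $K=0$. An open set of solutions is therefore driven out of the region $\rho_c,K\geq0$, unless
\be\label{pos}
Q(0,K,V)\leq0\leq Q(\rho_c,0,V)\,.
\ee
These conditions force $Q(0,0,V)=0$. Integrating the gradient of $Q$ along the segment from $(0,0,V)$ to $(\rho_c,K,V)$, we find that on bounded sets
\be\label{normal}
Q=\Gamma\rho_c-2\Upsilon K+q\,,\qquad |q|\leq C(\rho_c+K)(\rho_c+K+V)\,,
\ee
where
\be
\Gamma:=\frac{\partial Q}{\partial\rho_c}(0)\geq0\,,\qquad
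\Upsilon:=-\frac12\frac{\partial Q}{\partial K}(0)\geq0\,.
\ee
We call $Q$ \emph{admissible} if it obeys Eq.~(\ref{pos}) and the non-degeneracy conditions
\be\label{nondeg}
\Gamma>0\,,\qquad Q(\rho_c,0,V)>0~~\mbox{for}~~\rho_c,V>0\,.
\ee
Model (III) with $\Gamma>0$ is admissible, and lies on the boundary $\Upsilon=0$ of the class.

\medskip\noindent{\bf Lemma.} \emph{For an admissible coupling, every solution exists for all $t\geq t_i$, with $\rho_c>0$ and $\dot\varphi\neq0$.}
\medskip

To see this, consider a bounded interval $[t_i,T)$ on which $\rho_c>0$ and $\dot\varphi\neq0$. The densities are bounded, and hence so are $\dot\varphi$ and $\varphi$. Thus $V$ and $H$ stay away from zero. Equation~(\ref{pos}) gives $Q\leq C\rho_c$, so $\rho_c$ stays away from zero too. By compactness, $Q(\rho_c,0,V)\geq Q_0>0$ on the interval. Then Eq.~(\ref{kk}) gives $\dot K\geq Q_0-C\sqrt K$, which keeps $K$ away from zero. The solution remains in a compact set on which the equations are regular, and so it extends beyond $T$.

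The sign of $\dot\varphi$ is therefore conserved. We call a solution \emph{downhill} if $\dot\varphi>0$ and \emph{uphill} if $\dot\varphi<0$.

\subsection*{Coupling model (III) with $\Gamma<0$}

This case violates Eq.~(\ref{pos}), and Ref.~\cite{BCLM} found no stable critical point for it. The fate of its solutions is as follows.

\medskip\noindent{\bf Proposition.} \emph{Let $Q=\Gamma\rho_c$ with $\Gamma<0$. For all initial data with $\dot\varphi<0$, and Lebesgue almost all with $\dot\varphi>0$, the solution reaches $\dot\varphi=0$ in finite time and cannot be continued.}
\medskip

Let $[t_i,T)$ be the maximal interval with $\dot\varphi\neq0$. If $T$ is finite, then $\varphi$ and the densities have limits at $T$, with $\rho_c(T)>0$. By maximality $K(T)=0$. A continuation would have $\dot K(T)=\Gamma\rho_c(T)<0$, which is incompatible with $K\geq0$.

Suppose instead that $T=\infty$. Since $\dot\rho_c=(|\Gamma|-3H)\rho_c$ and $\rho_c$ is bounded, $H$ tends to a limit $H_\infty\geq|\Gamma|/3$. By Eq.~(\ref{ray}), $K$ and the fluid densities are integrable. Their derivatives are bounded, so they tend to zero. Hence $V\to V_\infty=3H_\infty^2>0$, and the orbit is bounded. Integrating Eq.~(\ref{kg}) gives
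\be
|\Gamma|\int_{t_i}^t\frac{\rho_c}{\dot\varphi}\,dt=\lambda V_\infty t+o(t)\,,
\ee
which is impossible if $\dot\varphi<0$. If $\dot\varphi>0$, the Cauchy--Schwarz inequality and $\int\rho_c\,dt<\infty$ show that $\int_{t_i}^t\rho_c\dot\varphi^{-2}dt$ grows at least quadratically.

In the coordinates $\varphi$, $\dot\varphi$ and the fluid densities that are present, the divergence of the flow is $|\Gamma|\rho_c/\dot\varphi^2+|\Gamma|+O(H)$. The Jacobian $J_t$ of the flow therefore tends to infinity along every solution with $T=\infty$. Let $\Sigma_k$ be the set of data for which $T=\infty$ and the orbit stays in the ball of radius $k$. The integral of $J_t$ over $\Sigma_k$ is at most the volume of that ball, so $\Sigma_k$ has measure zero by Fatou's lemma. Taking the union over integers $k$ completes the proof.

\section{Coupling model (IV): $~~Q=\Gamma\rho_c-\Upsilon\dot\varphi^2$}
\label{main}

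By Eq.~(\ref{normal}), the low-density form of every admissible coupling is
\be\label{IV}
\mbox{(IV)}\qquad Q=\Gamma\rho_c-\Upsilon\dot\varphi^2\,,\qquad\Gamma>0\,,\quad\Upsilon\geq0\,.
\ee
Dark matter decays into the field, and the motion of the field is dissipated into dark matter. Both rates are constant. The late-time state depends only on their ratio, through
\be\label{par}
\xi:=\frac{\Upsilon}{\Gamma}\,,\qquad
\lambda_e^2:=\frac{\lambda^2}{1+\xi}\,,\qquad
\nu:=\frac{6(1+\xi)}{1+2\xi}\in(3,6]\,.
\ee

\medskip\noindent{\bf Theorem 1.} \emph{Let $Q$ be any admissible coupling.}
\begin{itemize}
\item \emph{Every downhill solution has $H\to0$, and converges to the point S, M or E selected in Table~\ref{tab}.}
\item \emph{Every uphill solution has a finite limit $\varphi_\infty$, and tends to de Sitter space with $3H_\infty^2=V(\varphi_\infty)$.}
\end{itemize}
\emph{In particular, a solution satisfies Eq.~(\ref{scal}) if and only if it is downhill and}
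\be\label{crit}
\Upsilon>0\,,\qquad\lambda^2<2\Big(1+\frac{\Upsilon}{\Gamma}\Big)\,.
\ee

\begin{table*}[!ht]
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|c|c|c|c|l|}
\hline
Point & $x_*$ & $y_*^2$ & $\Omega_{c*}$ & $\Omega_{b*}$ & $w_{\text{tot}*}$ & Acceleration? & Attracts\\
\hline\hline
S & $\dfrac{\lambda}{\sqrt6(1+\xi)}$ & $1-\dfrac{\lambda_e^2}{\nu}$ & $\dfrac{\xi\lambda^2}{3(1+\xi)^2}$ & 0 & $\dfrac{\lambda_e^2}{3}-1$ & $\lambda_e^2<2$ & $\dot\varphi>0$, $\lambda_e^2\leq3$, with baryons\\
&&&&&&& $\dot\varphi>0$, $\lambda_e^2<\nu$, without baryons\\
\hline
M & $\dfrac{\sqrt6}{2\lambda}$ & $\dfrac{3}{2\lambda^2}$ & $\dfrac{3\xi}{\lambda^2}$ & $1-\dfrac{3}{\lambda_e^2}$ & 0 & no & $\dot\varphi>0$, $\lambda_e^2>3$, with baryons\\
\hline
E & $\dfrac{1}{\sqrt{1+2\xi}}$ & 0 & $\dfrac{2\xi}{1+2\xi}$ & 0 & $\dfrac{1}{1+2\xi}$ & no & $\dot\varphi>0$, $\lambda_e^2\geq\nu$, without baryons\\
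\hline
dS & 0 & 1 & 0 & 0 & $-1$ & yes & $\dot\varphi<0$, all parameters\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab} Future limits for admissible couplings, with their exact basins. The parameters are defined in Eq.~(\ref{par}), and $\Omega_{r*}=0$ in every case.}
\end{table*}

At the point S,
\be
\Omega_{c*}=\frac{\xi}{1+\xi}\,(1+w_{\text{tot}*})\,.
\ee
Every pair of values with $0<\Omega_{c*}<1+w_{\text{tot}*}<2/3$ is thus obtained from exactly one choice of $(\lambda,\xi)$. No model with a canonical field and $x_*\neq0$ can cover a larger range, because Eq.~(\ref{n}) implies $1+w_{\text{tot}}\geq\Omega_c+2x^2$. As an example, $\lambda=3$ and $\Upsilon=9\Gamma$ give $\Omega_{c*}=0.27$, $\Omega_{\varphi*}=0.73$ and $w_{\text{tot}*}=-0.7$.

\subsection*{Downhill solutions}

The equation for $x$ is singular both at $x=0$ and at $H=0$, so linearization does not settle the problem. Instead we confine the coupling to one variable, and prove that this variable relaxes.

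\emph{Step 1: the Hubble rate tends to zero.} Equation~(\ref{pos}) gives $Q\geq-CK$, and so $\ddot\varphi\geq\lambda V-C\dot\varphi$. If the increasing function $\varphi$ were bounded, $V$ would have a positive lower bound. We would then have $\liminf\dot\varphi>0$, a contradiction. Hence $V\to0$. Equations~(\ref{ray}) and (\ref{fried}) give
\be
-3H^2\leq\dot H\leq-\tfrac12(3H^2-V)\,.
\ee
The upper bound implies $H\to0$. The lower bound gives $H\geq H_i/[1+3H_i(t-t_i)]$, so that $N\to\infty$.

\emph{Step 2: the two transfers come into balance.} Define
\be
W=\sqrt{x^2+\Omega_c}\,,\qquad\theta=\frac{K}{K+\rho_c}\,,\qquad R=\frac{y^2}{W}\,,\qquad s=\frac{\Gamma+2\Upsilon}{H}\,,\qquad\theta_*=\frac{1}{1+2\xi}\,.
\ee
Then $x=\sqrt\theta\,W$, the constraint is $W^2+y^2+\Omega_b+\Omega_r=1$, and $n=3(1+\theta)W^2+3\Omega_b+4\Omega_r$. The evolution equations take the exact form
\bea
2W'&=&[n-3(1+\theta)]W+\lambda\sqrt{6\theta}\,y^2\,,\label{W}\\
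(\ln y^2)'&=&n-\lambda\sqrt{6\theta}\,W\,,\qquad(\ln\Omega_b)'=n-3\,,\qquad(\ln\Omega_r)'=n-4\,,\label{y}\\
\theta'&=&B-s(\theta-\theta_*)\,,\label{th}
\eea
where the equations for absent components are dropped, and
\be
B=(1-\theta)\big(\lambda\sqrt{6\theta}\,R-3\theta\big)+\frac{q}{H(K+\rho_c)}\,.
\ee
The last term is $O(H)$ by Eq.~(\ref{normal}).

Since $B\geq-C$ and $s\to\infty$, at late times Eq.~(\ref{th}) gives $\theta'\geq1$ whenever $\theta\leq\theta_*/2$. Thus $\theta\geq\theta_*/2$ from some time on. After that time,
\be
(\ln R)'=\frac n2+\frac32(1+\theta)-\lambda\sqrt{6\theta}\Big(W+\frac R2\Big)\leq6-\frac{\lambda\sqrt{3\theta_*}}{2}\,R\,.
\ee
Therefore $R$ is bounded, and so is $B$. Moreover $y^2=RW\leq C\sqrt{1-y^2}$, which keeps $y^2$ away from 1. Since $n\geq3(1-y^2)$ and $(\ln H)'=-n/2$, the Hubble rate decays exponentially in $N$.

Now let $\zeta=s(\theta-\theta_*)$. It obeys
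\be\label{zeta}
\zeta'=s\Big[B-\Big(1-\frac{n}{2s}\Big)\zeta\Big]\,.
\ee
Once $s\geq6$, $|\zeta|$ decreases whenever it exceeds $2\sup|B|$. So $\zeta$ is bounded, and we have shown that
\be\label{relax}
\theta=\theta_*+O(H)\,,\qquad\int^\infty H\,dN<\infty\,.
\ee

\emph{Step 3: the remaining variables converge.} Put $\mu=\lambda\sqrt{6\theta_*}$. Then $\nu=3(1+\theta_*)$ and $\mu^2=\nu\lambda_e^2$. By Eq.~(\ref{relax}), up to integrable errors $O(H)$,
\be\label{red}
2W'=(n-\nu)W+\mu y^2\,,\qquad(\ln y^2)'=n-\mu W\,,\qquad n=\nu W^2+3\Omega_b+4\Omega_r\,.
\ee
This has the form of the uncoupled system, with $\nu$ in place of 6. We can therefore use a monotonic function of the kind constructed for that system by Alho, Lim and Uggla~\cite{ALU}.

Let $n_*=\min(\lambda_e^2,3)$ with baryons, and $n_*=\min(\lambda_e^2,\nu)$ without. Suppose first that $n_*<\nu$, and set
\be
W_*=\frac{n_*}{\mu}\,,\qquad A=\frac{\nu-n_*}{1-W_*^2}\,,\qquad p=\frac{AW_*^2}{n_*}\,.
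\ee
We have $W_*^2\leq n_*/\nu<1$ and $1-p=(1-n_*/\lambda_e^2)/(1-W_*^2)$. Thus $0<p\leq1$, and $p<1$ only if baryons are present and $n_*=3$. Define
\be
F=2\ln(1-W_*W)-p\ln y^2-(1-p)\ln\Omega_b\,,
\ee
omitting the last term when $p=1$. The constants satisfy $p\mu=AW_*$ and $\nu-3(1-p)=A$. Using these relations and Eq.~(\ref{red}), we obtain
\be
F'=\frac{\nu-n-n_*y^2}{1-W_*W}-A(1-W_*W)+O(H)\,.
\ee
By the constraint, the numerator equals $(\nu-n_*)(1-W^2)-(3-n_*)\Omega_b-(4-n_*)\Omega_r+O(H)$. The identity
\be\label{id}
(1-W_*W)^2=(W-W_*)^2+(1-W_*^2)(1-W^2)
\ee
then leads to
\be\label{mono}
F'=-\frac{A(W-W_*)^2+(3-n_*)\Omega_b+(4-n_*)\Omega_r}{1-W_*W}+O(H)\,.
\ee

Each term in this numerator is non-negative, the error is integrable, and $F\geq2\ln(1-W_*)$. Each term is therefore integrable. Its derivative is bounded, by Eqs.~(\ref{W}) and (\ref{y}), so it tends to zero. Hence $W\to W_*$ and $\Omega_r\to0$. If $n_*<3$, or if there are no baryons, then also $\Omega_b\to0$ and $y^2\to1-W_*^2$. This is the point S.

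If baryons are present and $n_*=3$, consider
\be
g=(\nu W^2+3\Omega_b+4\Omega_r-\nu)W+\mu y^2=2W'+O(H)\,.
\ee
Its integral converges and its derivative is bounded, so $g\to0$. Eliminating $\Omega_b$ with the constraint and using $\mu W_*=3$, we find
\be
g=(1-W_*^2)\big[\mu y^2-(\nu-3)W_*\big]+o(1)\,.
\ee
Thus $y^2\to3(\nu-3)/\mu^2=3/(2\lambda^2)$. This is the point M, which coincides with S when $\lambda_e^2=3$.

There remains the case $n_*=\nu$, in which there are no baryons and $\mu\geq\nu$. Here
\be
2W'=(1-W^2)(\mu-\nu W)+O(H)\geq\nu(1-W)^2-CH\,.
\ee
So $(1-W)^2$ is integrable, and $W\to1$. This is the point E. In all cases the remaining entries of Table~\ref{tab} follow from $x^2=\theta W^2$ and $\Omega_c=(1-\theta)W^2$.

\subsection*{Uphill solutions}

These can be handled by an argument in the style of Wald's no-hair theorem~\cite{Wald}. Let $U=3H^2-V$. By the Lemma, $\dot V>0$ at all times, and so
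\be
\dot U=-H(6K+3\rho_c+3\rho_b+4\rho_r)-\dot V\leq-3HU\,,\qquad3H^2\geq V_i\,.
\ee
Therefore $U\leq U_i\exp[-\sqrt{3V_i}\,(t-t_i)]$. Since $|\dot\varphi|\leq\sqrt{2U}$, the field converges, with
\be
|\varphi_\infty-\varphi_i|\leq\sqrt{\frac{8U_i}{3V_i}}\,,\qquad3H^2\to V(\varphi_\infty)>0\,.
\ee
This completes the proof of Theorem 1.

The saturation of a field fed by decaying dark matter was found for polynomial potentials by Ziaeepour~\cite{Zia}, using approximate and numerical solutions. The argument above proves it for any positive $C^2$ potential that does not decrease in the direction of motion. It uses only the conclusion of the Lemma, whose proof also applies to model (II) with $\alpha>0$, and to positive multiples of $\rho_c^2$ and $\rho_c\rho_\varphi$.

For model (III) without baryons, our points S and E are the points G and E of Ref.~\cite{BCLM}. They were described there as global attractors, but their basin is exactly the half $\dot\varphi>0$ of phase space. The other half tends to the line $x=0$, $y=1$, $0<H<\infty$, which lies in the singular plane $x=0$ and is not among the critical points listed there.

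\subsection*{Properties of the scaling attractor}

Let $\lambda_e^2<3$, which includes the accelerated range. Then $p=1$, and Eq.~(\ref{id}) gives
\be
e^F=1-W_*^2+\frac{(W-W_*)^2+(1-W_*^2)(\Omega_b+\Omega_r)}{y^2}\,.
\ee
As a function of $(W,\Omega_b,\Omega_r)$, $F$ thus has a strict global minimum $F_*$ at S. On each set $F\geq F_*+\epsilon$, the first term of Eq.~(\ref{mono}) is bounded above by a negative constant. This has two consequences.

First, S is Lyapunov stable. In a small neighbourhood of S, $B$ is uniformly bounded, so Eq.~(\ref{th}) gives $|\theta-\theta_*|\leq\max(|\theta_i-\theta_*|,CH_i)$, with a uniform $C$, while the orbit stays there. The error in Eq.~(\ref{mono}) is at most a fixed multiple of $|\theta-\theta_*|$. An orbit that starts close enough to S, with $H_i$ small enough, therefore cannot cross $F=F_*+\epsilon$.

Second, the potential need not be exactly exponential. Suppose that $V$ is positive and $C^2$, that $dV/d\varphi<0$, and that $-d\ln V/d\varphi\to\lambda$ as $\varphi\to\infty$. Along a downhill solution the slope lies between two positive constants, so Steps 1 and 2 still hold. The error in Eq.~(\ref{mono}) becomes $o(1)$, which suffices for $F\to F_*$. Every downhill solution again converges to S.

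We can also identify the net transfer on the attractor when $\Upsilon>0$. Since $B$ converges, so does $\zeta$, by Eq.~(\ref{zeta}). Hence $Q/(H\rho_c)=[-\zeta+O(H)]/(1-\theta)$ converges. Now $(\ln\Omega_c)'=n-3-Q/(H\rho_c)$, and $\Omega_c$ has a positive limit. It follows that
\be\label{emerge}
\frac{Q}{H\rho_c}\to\lambda_e^2-3\,.
\ee
The transfer law that is postulated in model (II) thus arises here as the small difference between two local processes.

\subsection*{Radiation and matter eras}

We now take the coupling to be exactly (IV), and connect the attractor to the early universe. Define
\be
\rho_0=\max(V_i,\Gamma^2,\Upsilon^2)\,,\qquad\eta=\sqrt{\rho_0/\rho_c}\,.
\ee

\medskip\noindent{\bf Theorem 2.} \emph{Consider a downhill solution of model (IV) with $K_i<\frac32\Gamma H_i$ and $\eta_i<1/7$. Until $\eta$ first reaches $1/7$,}
\be\label{early}
\Omega_\varphi\leq2\eta\,,\qquad\frac{|Q|}{H\rho_c}\leq7\eta\,,\qquad\Big|\ln\frac{a^3\rho_c}{a_i^3\rho_{ci}}\Big|\leq7\eta\,.
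\ee
\emph{Moreover, for any prescribed positive limits of $V$, $a^3\rho_c$, $a^3\rho_b$ and $a^4\rho_r$ as $a\to0$, there is a downhill solution on $0<a<\infty$ with these limits. It has $\rho_c,K>0$ throughout, and obeys Eq.~(\ref{early}) with the limits in place of the initial values.}
\medskip

The constants in Eq.~(\ref{early}) depend neither on $\lambda$ nor on how early the solution starts. The background is therefore standard as long as $\rho_c\gg\rho_0$, and a long matter era occurs whenever the density at matter--radiation equality is much larger than $\rho_0$.

To prove the bounds, let $Z=(\rho_\varphi-V_i)/(3H^2)$ and $\sigma=\Gamma/H$. Since $V\leq V_i$, we have $Z\leq x^2$. Also $Q\leq\Gamma\rho_c$, $\Omega_c\leq1-x^2$ and $n\leq4+2x^2$. Wherever $Z\geq\sigma/2$, it follows that
\be
Z'\leq nZ-6x^2+\sigma\Omega_c\leq(1-x^2)(\sigma-2x^2)\leq0\,.
\ee
Initially $Z<\sigma/2$, and $\sigma$ increases. So $Z$ never exceeds $\sigma/2$, which means that
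\be\label{bound}
\rho_\varphi\leq V_i+\tfrac32\Gamma H\qquad\mbox{for all}~t\geq t_i\,.
\ee
Combining this with $3H^2\geq\rho_c$ gives
\be
\Omega_\varphi\leq\eta^2+\frac{\sqrt3}{2}\eta\,,\qquad\frac{\Gamma}{H}\leq\sqrt3\,\eta\,,\qquad\frac{2\Upsilon K}{H\rho_c}\leq2\sqrt3\,\eta^3+3\eta^2\,.
\ee
These imply the first two bounds in Eq.~(\ref{early}). While $\eta\leq1/7$, the second of them gives $(\ln\rho_c)'\leq-2$, and so $\eta'\geq\eta$. Thus $|(\ln a^3\rho_c)'|\leq7\eta'$, which integrates to the third bound. In the same way, $\varphi'=\sqrt6\,x\leq\sqrt{12\eta}$ integrates to
\be\label{exc}
0\leq\varphi-\varphi_i\leq2\sqrt{12\eta}\,.
\ee

For the second statement, take a sequence of solutions with $a_i\to0$, with the prescribed values as initial data, and with $K_i=\Gamma H_i$. Let $m=a_i^3\rho_{ci}$, and define $a_1$ by $(\rho_0a_1^3/m)^{1/2}=1/14$. The third bound gives $\eta\leq e^{1/2}(\rho_0a^3/m)^{1/2}$, so $\eta$ cannot reach $1/7$ before $a=a_1$. By Eqs.~(\ref{early}) and (\ref{exc}), on each compact subinterval of $0<a\leq a_1$ the functions $\varphi$, $K$ and $\rho_c$ are uniformly bounded, and $H$ and $\rho_c$ are uniformly positive. These functions obey
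\be
\varphi'=\frac{\sqrt{2K}}{H}\,,\qquad K'=-6K+\frac{\lambda V\sqrt{2K}+Q}{H}\,,\qquad\rho_c'=-3\rho_c-\frac QH\,,
\ee
whose right-hand sides are continuous for $K\geq0$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution on $0<a\leq a_1$. The limit inherits Eqs.~(\ref{early}), (\ref{bound}) and (\ref{exc}), and so has the prescribed behaviour as $a\to0$. Its kinetic energy has no zero in $0<a<a_1$: such a zero would be a minimum, whereas $K'=\Gamma\rho_c/H>0$ there. The Lemma extends the solution to all later times, and the estimates above continue along it until $\eta=1/7$. This proves Theorem 2.

When Eq.~(\ref{crit}) holds, Theorem 1 shows that all of these solutions end in accelerated scaling. It is instructive to see why the obstruction of Ref.~\cite{CMU} is absent. In a matter era, decay into a fluid with constant $w$ sources a density $\Gamma t\rho_c/(1+2w)$, which is negative for $w<-1/2$. A scalar field receives the energy in kinetic form, with $w=1$, and develops negative pressure only later.

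\section{Conclusions}

We have determined the late-time background dynamics of exponential quintessence for all smooth, non-degenerate local couplings $Q(\rho_c,K,V)$ that preserve positivity. At low density they all reduce to
\[
\mbox{(IV):}~~Q=\Gamma\rho_c-\Upsilon\dot\varphi^2\,.
\]
Table~\ref{tab} lists the future limits and their exact basins. It includes baryons and radiation, and covers the borderline values of the parameters.

The decay model of Ref.~\cite{BCLM} is the case $\Upsilon=0$. For $\Gamma>0$, its known attractors capture the downhill solutions, while the uphill solutions approach de Sitter space for every slope. For $\Gamma<0$, almost every solution breaks down in finite time.

Our main result concerns $\Upsilon>0$. Every downhill solution then scales, and for $\lambda^2<2(1+\Upsilon/\Gamma)$ it tends to a stable accelerated state with
\[
\Omega_{c*}=\frac{\lambda^2\,\Gamma\Upsilon}{3(\Gamma+\Upsilon)^2}\,,\qquad
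w_{\text{tot}*}=-1+\frac{\lambda^2\,\Gamma}{3(\Gamma+\Upsilon)}\,.
\]
In model (IV) this state is reached from a big bang through standard radiation and matter eras. To our knowledge, it is the first model with a canonical field and constant transfer rates that has been shown to give this sequence with positive densities at all times.

The coupling remains phenomenological, and the epoch at which scaling begins still depends on the rates and on the primordial value of $V$. Our results concern the homogeneous background only. Coupled models can have unstable perturbations even when their background is well behaved~\cite{VMM}, so a comparison with observations will require a choice of momentum transfer and an analysis of the perturbations of model (IV).

\begin{thebibliography}{99}

\bibitem{BCLM} C.~G.~B\"ohmer, G.~Caldera-Cabral, R.~Lazkoz and R.~Maartens, Phys. Rev. D {\bf 78}, 023505 (2008) [arXiv:0801.1565].

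\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, Phys. Rev. D {\bf 57}, 4686 (1998).

\bibitem{Khalil} H.~K.~Khalil, \emph{Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Lemma 8.2.

\bibitem{WA} C.~Wetterich, Astron. Astrophys. {\bf 301}, 321 (1995); L.~Amendola, Phys. Rev. D {\bf 60}, 043501 (1999).

\bibitem{AQTW} L.~Amendola, M.~Quartin, S.~Tsujikawa and I.~Waga, Phys. Rev. D {\bf 74}, 023525 (2006).

\bibitem{ATV} L.~Amendola and D.~Tocchini-Valentini, Phys. Rev. D {\bf 64}, 043509 (2001).

\bibitem{BCZ} A.~P.~Billyard and A.~A.~Coley, Phys. Rev. D {\bf 61}, 083503 (2000); W.~Zimdahl, D.~Pav\'on and L.~P.~Chimento, Phys. Lett. B {\bf 521}, 133 (2001).

\bibitem{PNA} P.~P\'erez, U.~Nucamendi and R.~De Arcia, ``Revisiting dynamics of interacting quintessence,'' arXiv:2104.07690.

\bibitem{quad} C.~G.~B\"ohmer, G.~Caldera-Cabral, N.~Chan, R.~Lazkoz and R.~Maartens, ``Quintessence with quadratic coupling to dark matter,'' arXiv:0911.3089.

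\bibitem{Berera} A.~Berera, Phys. Rev. Lett. {\bf 75}, 3218 (1995).

\bibitem{MNP} J.~P.~Mimoso, A.~Nunes and D.~Pav\'on, ``Asymptotic behavior of the warm inflation scenario with viscous pressure,'' arXiv:gr-qc/0512057.

\bibitem{Sa} P.~M.~S\'a, ``Coupled quintessence inspired by warm inflation,'' arXiv:2312.09171.

\bibitem{phantom} S.~Halder, S.~Pan, P.~M.~S\'a and T.~Saha, ``Coupled phantom cosmological model motivated by the warm inflationary paradigm,'' arXiv:2407.15804.

\bibitem{creation} S.~Halder, J.~de Haro, S.~Pan, E.~N.~Saridakis, T.~Saha and S.~Chakraborty, ``Accelerating scaling solutions from dark matter particle creation,'' arXiv:2604.21770.

\bibitem{CMU} G.~Caldera-Cabral, R.~Maartens and L.~A.~Ure\~na-L\'opez, Phys. Rev. D {\bf 79}, 063518 (2009) [arXiv:0812.1827].

\bibitem{ALU} A.~Alho, W.~C.~Lim and C.~Uggla, ``Cosmological global dynamical systems analysis,'' arXiv:2201.07596.

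\bibitem{Wald} R.~M.~Wald, Phys. Rev. D {\bf 28}, 2118 (1983).

\bibitem{Zia} H.~Ziaeepour, Phys. Rev. D {\bf 69}, 063512 (2004) [arXiv:astro-ph/0308515].

\bibitem{VMM} J.~V\"aliviita, E.~Majerotto and R.~Maartens, JCAP {\bf 07}, 020 (2008) [arXiv:0804.0232].

\end{thebibliography}

\end{document}
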